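# Magnetically generated spin-orbit coupling beyond the short-pulse limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulsed magnetic field gradients give ultracold atoms Rashba or Weyl spin-orbit coupling, but existing sequences are accurate only for short pulses and correspondingly strong gradients. We show that neither is necessary. For free atoms of any spin, in two or three dimensions, a cycle of duration $T$ with $T^{o(1)}$ long pulses reproduces the spin-orbit propagator for any given coupling strength and momentum range. The error is below any chosen power of $1/T$. The required gradient falls as $T^{-1+o(1)}$, and this exponent is optimal. For short pulses, we make the error of the Floquet Hamiltonian stretched-exponentially small while keeping nearly the largest possible coupling. Finally, an explicit sequence makes the Rashba ring exponentially flat and conserves angular momentum to any chosen order in an interacting gas.

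Rashba spin-orbit coupling (SOC) turns the minimum of an atom's dispersion into a ring, and its three-dimensional (Weyl) analogue turns it into a sphere. Anderson, Spielman and Juzeliūnas [1], and independently Xu, You and Ueda [2], showed that alternating gradient pulses can produce Rashba SOC without light. One-dimensional versions have been realized [3,4], and their micromotion has been analyzed [5,6]. In two and three dimensions, the Hamiltonian of Ref. [1] has an error linear in the pulse duration $\tau$. The gradient needed for a given coupling grows as $1/\tau$, so accuracy competes with strength.

These sequences are product formulas, and higher-order formulas [7] improve them. The best general construction we know, by Murota, Dai and Koczor [8], uses $O(L\log^{4/3+o(1)}(L/\delta))$ exponentials to reach a precession phase $L$ with error $\delta$. All these constructions take at least of order one pulse per radian of precession.

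Here we show that $L^{o(1)}$ pulses suffice for SOC. This lowers the required gradient by a factor $L^{1-o(1)}$, essentially to the ballistic limit. It also removes the quadratic Zeeman (QZ) term left by the 2D sequence of Ref. [1]. These cycles match the target evolution at their end points. We then give short cycles that follow it throughout, and a simple sequence suited to interacting atoms.

Several ingredients come from other settings. Our long cycles combine Kitaev's digit-by-digit phase estimation [9] with Barrington's commutator construction [10], which is known to work with one qubit [11]. They are an instance of fast-forwarding [12], in which the atomic spin is the only memory. Our short cycles use correctors, as in Refs. [13,14].

***General Formulation:*** An atom of mass $m$ and spin $f$ has the Hamiltonian $\mathbf p^2/2m+\boldsymbol\Omega(\mathbf r,t)\cdot\mathbf F$, where $\boldsymbol\Omega$ is the effective magnetic coupling vector. As in Ref. [1], we first omit the trap and interactions. The target is

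$$H_{\rm SO}=\frac{\mathbf p^2}{2m}-\frac{2v}{\hbar}\sum_{\mu=1}^{d}p_\mu F_\mu ,\qquad |\mathbf p|\le P. \tag{1}$$

For $d=2$ this is Rashba or Dresselhaus SOC up to a fixed spin rotation. For $d=3$ it is Weyl SOC.

***1D SOC:*** A *stage* is an interval of length $\tau$ in which $\boldsymbol\Omega=\dot k(t)\,r_\mu\mathbf e$, where $\mathbf e$ is a unit vector and $k(0)=k(\tau)=0$. We measure the gradient by $G=\max|\dot k|$. A local spin rotation removes the field and replaces $p_\mu$ by $p_\mu-k(t)F_e$, with $F_e=\mathbf e\cdot\mathbf F$. The propagator is therefore exactly [1]

$$e^{-i\mathbf p^2\tau/2m\hbar}\,e^{iap_\mu F_e/\hbar}\,e^{-ibF_e^2/\hbar^2},\qquad a=\frac1m\int_0^\tau k\,dt,\quad b=\frac{\hbar}{2m}\int_0^\tau k^2dt. \tag{2}$$

The last factor is the QZ term. To remove it, take

$$k(t)=k_1\Big(1-\cos\frac{2\pi t}{\tau}\Big)+k_2\sin\frac{2\pi t}{\tau}, \tag{3}$$

so that $a=k_1\tau/m$ and $b=\hbar\tau(3k_1^2+k_2^2)/4m$. Some $k_2$ with $k_2^2\le8\pi m/\hbar\tau$ makes $b$ a multiple of $2\pi$. The QZ factor is then a global phase for every $f$. We use this method for long stages. For short stages with $f>1/2$, we instead cancel $b$ with a uniform QZ shift along $\mathbf e$, which microwave dressing provides [3,15].

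The kinetic factor commutes with every stage. What remains is the spin-$f$ representation of

$$\exp(i\lambda x_\mu\,\mathbf e\cdot\boldsymbol\sigma),\qquad \mathbf x=\mathbf p/p_0,\quad \lambda=ap_0/2. \tag{4}$$

Here $p_0$ is a reference momentum, and we call $\lambda$ the *amplitude*. If a cycle of duration $T$ gives the product $U(\mathbf x)$, its error is

$$\delta=\max_{|\mathbf p|\le P}\big\|U(\mathbf x)-e^{iL\boldsymbol\sigma\cdot\mathbf x}\big\|,\qquad L=vp_0T/\hbar. \tag{5}$$

Spin $f$ is contained in $2f$ copies of spin $1/2$, so its error is at most $2f\delta$.

We may insert uniform spin rotations freely. Redefining the axes $\mathbf e$ moves them all to the end of the cycle. Their product is $U(0)$, which is within $\delta$ of the identity, so omitting it at most doubles the error.

***Composite pulses:*** We need two tools. The first is an integer version of the Suzuki–Yoshida recursion [7]. For even $J$ and odd $\nu\ge3$, set

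$$W_3=\prod_{\mu=1}^{d}e^{ix_\mu\sigma_\mu}\prod_{\mu=d}^{1}e^{ix_\mu\sigma_\mu},\qquad W_{\nu+2}(\mathbf x)=W_\nu(\mathbf x)^{J^\nu/2}\,W_\nu(-J\mathbf x)\,W_\nu(\mathbf x)^{J^\nu/2}.$$

Since $W_\nu(-\mathbf x)=W_\nu(\mathbf x)^{-1}$, the logarithm is odd in $\mathbf x$. Each step cancels its term of degree $\nu$. Hence, near the origin,

$$W_\nu=e^{i\ell_\nu\boldsymbol\sigma\cdot(\mathbf x+\boldsymbol\Delta)},\qquad \boldsymbol\Delta(\mathbf x)=O(|\mathbf x|^\nu), \tag{6}$$

with $\boldsymbol\Delta$ real analytic. Each step multiplies $\ell_\nu$ by $J^\nu-J$, and the number $N_\nu$ of unit-amplitude stages by $J^\nu+J$. Thus

$$d\,\ell_\nu/N_\nu\ge1-2/(J^2-1). \tag{7}$$

The second tool produces spin rotations that are periodic in momentum. It is a nonlinear form of small-tip-angle pulse design [16]. Related results appear in ensemble control [17] and quantum signal processing [18], where the one-variable fixed-point argument is known [19].

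Let $\omega(t)$ be nondecreasing, with $\omega(0)=1$ and $\omega(t+t')\le\omega(t)\omega(t')$. For $X(\boldsymbol\theta)=\sum_{\mathbf j\in\mathbb Z^d}X_{\mathbf j}e^{i\mathbf j\cdot\boldsymbol\theta}$, define the submultiplicative norm $\|X\|_\omega=\sum\|X_{\mathbf j}\|\,\omega(|\mathbf j|_\infty)$.

**Lemma.** *There is an absolute $\epsilon_0>0$ with the following property. If $X$ is $SU(2)$-valued and $\|X-1\|_\omega\le\epsilon_0$, then for any $D\ge1$, $X(2\lambda\mathbf x)$ is produced with uniform error $O(1/\omega(D))$ by $O(D^d)$ stages of amplitude $\lambda$.*

To prove this, expand a real periodic vector field as $\mathbf u\cdot\boldsymbol\sigma=\sum_{\mathbf j}(A_{\mathbf j}+B_{\mathbf j})$, with

$$A_{\mathbf j}=(u_x-iu_y)_{\mathbf j}\,e^{i\mathbf j\cdot\boldsymbol\theta}\,\frac{\sigma_x+i\sigma_y}{2}+{\rm h.c.},\qquad B_{\mathbf j}=(u_z)_{\mathbf j}\,e^{i\mathbf j\cdot\boldsymbol\theta}\,\frac{\sigma_z+i\sigma_x}{2}+{\rm h.c.}$$

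The lexicographically ordered product $\Pi(\mathbf u)=\prod e^{iA_{\mathbf j}}\prod e^{iB_{\mathbf j}}$ converges absolutely. Expanding it gives $\Pi=1+i\mathbf u\cdot\boldsymbol\sigma+E(\mathbf u)$. On a ball of small radius $\epsilon$, the remainder $E$ has size $O(\epsilon^2)$ and Lipschitz constant $O(\epsilon)$. The map $\mathbf u\mapsto{\rm tr}\{\boldsymbol\sigma[X-E(\mathbf u)]\}/2i$ is therefore a contraction of such a ball. At its fixed point, $\Pi$ and $X$ are elements of $SU(2)$ near the identity with the same traceless part, so they are equal.

Dropping the factors with $|\mathbf j|_\infty>D$ changes $\Pi$ by $O(1/\omega(D))$. Each $e^{iA_{\mathbf j}}$ is a uniform rotation conjugated by $e^{i\lambda\mathbf j\cdot\mathbf x\sigma_z}$, and the same holds for $e^{iB_{\mathbf j}}$ with $\sigma_y$. Consecutive conjugations combine into $|\mathbf j-\mathbf j'|_1$ stages. The lexicographic path through the cube has length $O(D^d)$, which proves the lemma.

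We use it in two cases.

*(i) Smooth rotations.* Let $g$ be a fixed smooth periodic function. Take $\omega=(1+t)^r$ with $r$ arbitrarily large, and split $e^{ig\,\mathbf e\cdot\boldsymbol\sigma}$ into a bounded number of factors near the identity. Accuracy $\delta'$ then costs $(1/\delta')^{o(1)}$ stages. This holds uniformly for translates and bounded multiples of $g$.

*(ii) Analytic rotations.* Let $X(\mathbf x)$ be holomorphic for $|x_\mu|\le R\le1$, with $\|X-1\|\le\epsilon_0/8$ there, and $SU(2)$-valued for real $\mathbf x$. Then $O(n^{3d/2}/R)$ unit-amplitude stages produce $X$ with error $O(e^{-n})$ for real $|\mathbf x|\le R/24$.

To see (ii), let $\varphi$ be the triangle wave $\arcsin(\sin\theta)$ convolved with $\sqrt{n/\pi}\,e^{-n\theta^2}$. Then $\varphi(\theta)=\theta+O(e^{-n})$ for $|\theta|\le1/2$. With $\omega=e^{t/\sqrt n}$,

$$\|\varphi\|_\omega\le\frac\pi2\max_j e^{j/\sqrt n-j^2/4n}<5.$$

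Choose $\lambda=\lceil5/R\rceil$ and substitute $\varphi(2\lambda x_\mu)/2\lambda$ for $x_\mu$ in the Taylor series of $X$. By Cauchy's estimates, the result is within $2^d\epsilon_0/8\le\epsilon_0$ of the identity in $\|\cdot\|_\omega$. It differs from $X$ by $O(e^{-n})$ on the stated range. Now apply the lemma with $D=n^{3/2}$, building each stage from $\lambda$ unit stages.

***2D and 3D SOC from long pulses:*** We now show that the pulses need not be short. Set $p_0=P$, so that $|\mathbf x|\le1$ and $L=vPT/\hbar$.

**Result I.** *Let $s>0$ and $0<\varepsilon<1$. Suppose $T\ge\hbar/mv^2$, and $L$ exceeds a threshold depending only on $s$ and $\varepsilon$. Then there is a cycle of $N$ stages of duration $T/N$ with*

$$N\le L^{\varepsilon},\qquad G\le L^{\varepsilon}\,\frac{mv}{\hbar T},\qquad \delta\le L^{-s}. \tag{8}$$

*It uses only gradient fields and works for every $f$, in $d=2$ or $3$.*

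The idea is that a long pulse can read a fine binary digit of the momentum. Commutators then compute the required rotation from those digits. Put $\kappa=\varepsilon/4$ and $h=L^{-1-\kappa}$, and fix an integer $r\ge(s+2)/\kappa$.

*Step 1: reduction to bounded angles.* Write $\hat{\mathbf x}=\mathbf x/|\mathbf x|$, with $x_3=0$ if $d=2$. Cover momentum space by

$$\{|\mathbf x|<2/L\},\qquad\{|\mathbf x|>1/L,\ \hat x_3^2>1/4\},\qquad\{|\mathbf x|>1/L,\ \hat x_3^2<3/4\}.$$

Choose a partition of unity $\chi_0+\chi_1+\chi_2=1$, and cutoffs $\tilde\chi_j$ equal to one on the support of $\chi_j$, all supported in the respective regions. Build them from fixed $C^r$ piecewise polynomials in $L^2\mathbf x^2$ and $\hat x_3^2$. The target is the product of the three commuting factors $e^{iL\chi_j\boldsymbol\sigma\cdot\mathbf x}$.

The factor with $j=0$ already has a bounded angle. For $j=1,2$, let $\mathbf a$ be the unit vector along $\mathbf e_x\times\hat{\mathbf x}$ or $\mathbf e_z\times\hat{\mathbf x}$, respectively. Put $\phi=L\chi_j|\mathbf x|$ and $\mathbf b=\mathbf a\cos\phi+(\hat{\mathbf x}\times\mathbf a)\sin\phi$. Then

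$$e^{i\phi\,\boldsymbol\sigma\cdot\hat{\mathbf x}}=e^{-i\pi\tilde\chi_j\boldsymbol\sigma\cdot\mathbf a/2}\,e^{i\pi\tilde\chi_j\boldsymbol\sigma\cdot\mathbf b/2}. \tag{9}$$

Where $\tilde\chi_j=1$, both sides equal $(\boldsymbol\sigma\cdot\mathbf a)(\boldsymbol\sigma\cdot\mathbf b)$. Elsewhere $\phi=0$ and both sides equal one.

The target is thus a product of five factors $e^{i\mathbf u\cdot\boldsymbol\sigma}$. Each has $|\mathbf u|\le2$, and its derivatives of order $j\le r$ are $O(L^j)$.

Apply Eq. (6), with three components, to the argument $\mathbf u/M\ell_\nu$, where $M=\lceil L^\kappa\rceil$. For $\nu\ge1+(s+1)/\kappa$, the $M$th power gives $e^{i\mathbf u\cdot\boldsymbol\sigma}$ to $O(L^{-s-1})$. Up to uniform rotations, we are left with $O(M)$ factors $e^{ig(\mathbf x)\sigma_z}$. Here $|g|\le1/4$, and $g$ obeys the same derivative bounds.

*Step 2: reduction to bits.* There is a smooth, compactly supported $\psi$ such that $\sum_{\mathbf j}Q(\mathbf j)\psi(\mathbf y-\mathbf j)=Q(\mathbf y)$ for all polynomials $Q$ of degree below $r$. It is obtained by blending local Lagrange interpolants with a translation-invariant partition of unity. Taylor's theorem gives

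$$g(\mathbf x)=\sum_{\mathbf j}g(h\mathbf j)\,\psi(\mathbf x/h-\mathbf j)+O\big((Lh)^r\big), \tag{10}$$

and $(Lh)^r\le L^{-s-2}$.

Choose an integer $\Lambda$ such that $\psi$ is supported in $|y_\mu|\le\Lambda/4$. Write $\mathbf j=\mathbf c+\Lambda\mathbf l$ with $\mathbf c\in\{0,\dots,\Lambda-1\}^d$. For each $\mathbf c$, the periodic function $\Psi_{\mathbf c}=\sum_{\mathbf l}\psi(\mathbf x/h-\mathbf c-\Lambda\mathbf l)$ consists of disjoint bumps. On its support, the label $\mathbf l$ is therefore a well-defined function of $\mathbf x$.

Take $n=O(\log L)$ large enough that $2^{-n}\le L^{-s-2}$, and that $l_\mu$ mod $2^n$ determines $l_\mu$ for $|\mathbf x|\le1$. Expand

$$g(h\mathbf j)=-\tfrac12+\sum_{t=1}^n2^{-t}g_t(\mathbf l)+O(2^{-n}),\qquad g_t\in\{0,1\}.$$

To the required accuracy, $e^{ig\sigma_z}$ is a product of $O(n)$ commuting factors. Those of the form $e^{-i\Psi_{\mathbf c}\sigma_z/2}$ are of type (i). The others are $e^{i\alpha g_t(\mathbf l)\sigma_z}$ with $\alpha=2^{-t}\Psi_{\mathbf c}$.

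Say that a matrix *holds* the bit $q$ if it equals $\pm(i\sigma_x)^q$. If $Y(\mathbf x)$ holds $g_t(\mathbf l)$ on the support of $\Psi_{\mathbf c}$, then

$$e^{i\alpha g_t\sigma_z}=e^{i\alpha\sigma_z/2}\,Y\,e^{-i\alpha\sigma_z/2}\,Y^{-1}. \tag{11}$$

Between the bumps $\alpha=0$, and Eq. (11) holds whatever the value of $Y$. It remains to construct $Y$ on the bumps.

*Step 3: logic with one spin.* Define $A\wedge B$ as follows. Conjugate $B$ by a $45^\circ$ rotation about $\mathbf e_z$ to get $B'$. Form $AB'A^{-1}B'^{-1}$, and conjugate by a rotation taking $\mathbf e_z$ to $\mathbf e_x$.

If $A$ and $B$ both hold 1, the commutator is $[\sigma_x(\sigma_x+\sigma_y)/\sqrt2]^2=i\sigma_z$, so $A\wedge B$ holds 1. If either holds 0, the result is the identity for an *arbitrary* value of the other. Now define

$${\rm Sel}(S;A_0,A_1)=[(i\sigma_xS)\wedge A_0]\,[S\wedge A_1]. \tag{12}$$

If $S$ holds $q$ and $A_q$ holds a bit, then Sel holds that bit, whatever the unselected input is. With constant inputs, Sel gives AND, OR and NOT. It uses eight copies of its inputs or their inverses. A circuit of depth $\mathcal D$ therefore uses at most $8^{\mathcal D}$ input matrices.

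*Step 4: reading the digits.* On a bump, $y=(x_\mu/h-c_\mu)/\Lambda+1/2$ lies in $l_\mu+[1/4,3/4]$. Let $q_0,\dots,q_{n-1}$ be the binary digits of $l_\mu$ mod $2^n$, least significant first. Let $\zeta$ be a smooth function of period one, equal to 0 on $[0,1/4]$ and to 1 on $[1/2,3/4]$. For $j\ge1$, the number $y/2^{j+1}$ lies in $q_j/2+q_{j-1}/4+[0,1/4]$ modulo one. Treating $j=0$ directly, we find

$$q_0=\zeta(y/2-1/8),\qquad q_j=\zeta(y/2^{j+1}-q_{j-1}/4). \tag{13}$$

So $Z_0=\exp[i\pi\zeta(y/2-1/8)\sigma_x/2]$ holds $q_0$. Likewise, for $\beta=0,1$,

$$Z^\beta_{j-1,j}=\exp[i\pi\zeta(y/2^{j+1}-\beta/4)\sigma_x/2]$$

holds $q_j$ whenever $q_{j-1}=\beta$. All these rotations are of type (i), with amplitude $O(1/h)$.

For $j''-j\ge2$, take $j'=\lfloor(j+j'')/2\rfloor$ and set

$$Z^\beta_{j,j''}={\rm Sel}(Z^\beta_{j,j'};Z^0_{j',j''},Z^1_{j',j''}).$$

By induction, this holds $q_{j''}$ whenever $q_j=\beta$. Thus ${\rm Sel}(Z_0;Z^0_{0,j},Z^1_{0,j})$ holds $q_j$ on every bump, and has depth $O(\log n)$.

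*Step 5: counting.* Evaluating $g(h\mathbf j)$ from the digits takes a bounded number of arithmetic operations, comparisons, square roots, sines and cosines. In the regions of Step 1, all magnitudes and all reciprocals needed are bounded by powers of $L$, so $O(n)$ bits of precision suffice. Rounding at a breakpoint is harmless because the cutoffs are Lipschitz.

Addition, comparison and multiplication have Boolean circuits of depth $O(\log n)$. After a binary shift or a reduction modulo $2\pi$, each other operation is a Taylor polynomial with $O(n)$ terms. A balanced tree evaluates it in depth $O(\log^2n)$. We take the output bits as the $g_t$. Consequently $Y$ contains $8^{O(\log^2n)}=L^{o(1)}$ rotations of type (i).

The whole cycle contains $L^{\kappa+o(1)}$ such rotations. Produce each to accuracy $L^{-s-2}$, at a cost of $L^{o(1)}$ stages. Errors add in a product of unitaries, so $\delta=O(L^{-s-1})$ and $N=L^{\kappa+o(1)}$.

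Finally, use the waveform (3) with $\tau=T/N$. Since $\lambda=O(L^{1+\kappa})$, we have $k_1=O(L^\kappa Nmv/\hbar)$. The condition on $T$ gives $|k_2|\le\sqrt{8\pi N}\,mv/\hbar$. Therefore

$$G\le2\pi(|k_1|+|k_2|)/\tau\le L^{3\kappa+o(1)}\,mv/\hbar T,$$

which completes the proof of Eq. (8).

At fixed $v$ and $P$, the gradient and the error now vanish *together* as $T$ grows. Any nonzero gradient can thus produce any coupling strength.

This scaling cannot be improved. In any stage $|k(t)|\le G\min(t,\tau-t)$, so $|\lambda|\le PG\tau^2/8m$. At $\mathbf x=\mathbf e_x/L$ the target has eigenphases $\pm1$, while those of the cycle are at most $\sum|\lambda|/L$ in size. The two differ by at most $\pi\delta/2$. If the longest stage lasts $\tau_{\max}\le T$, it follows that

$$G\ge(1-2\delta)\,\frac{8mv}{\hbar\tau_{\max}}\ge(1-2\delta)\,\frac{8mv}{\hbar T}\qquad(\delta\le1/2). \tag{14}$$

Equation (8) reaches this bound up to a factor $L^{\varepsilon}$. Sequences whose stages last $O(T/L)$ exceed it by a factor at least of order $L$.

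***2D and 3D SOC from short pulses:*** Result I does not control the evolution within a cycle. For that we return to identical short stages, as in Ref. [1], with $k_{\rm eff}=\tau^{-1}\int k\,dt$. Choose $p_0=2m/k_{\rm eff}\tau$, so that $\lambda=1$ and $|\mathbf x|\le\rho\equiv k_{\rm eff}\tau P/2m$. A cycle of $N$ stages has $v=(dL/N)v_0$, where $v_0=\hbar k_{\rm eff}/2md$ is the strength obtained in Ref. [1].

**Result II.** *Fix $f$, $0<\eta<1$ and $0<s<1/(3d)$. For all sufficiently small $\rho$ there is a cycle with $N\rho\le\eta$ and $v\ge(1-\eta)v_0$ whose Floquet Hamiltonian obeys, up to a constant energy,*

$$\|H_F-H_{\rm SO}\|\le vP\,e^{-\rho^{-s}}\qquad(|\mathbf p|\le P). \tag{15}$$

Because $N\rho\le\eta$, the evolution at the end of *every stage* stays within $O(f\eta)$ of the target for a stretched-exponentially long time. General formulas of polylogarithmic length [8] also give errors beyond all orders. What Eq. (15) adds is that almost no coupling strength is lost.

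We start from $e^{i\ell\boldsymbol\sigma\cdot(\mathbf x+\boldsymbol\Delta)}$, with $\ell$ a large multiple of $\ell_\nu$. By Eq. (7), a suitable $J$ makes its cost at most $d\ell/(1-\eta/2)$ stages. Its phase error involves the ratio $|\mathbf x+\boldsymbol\Delta|/|\mathbf x|$, which need not be analytic at the origin. To apply (ii), we first make the block exact on the complex cone $\mathbf x^2\equiv\sum x_\mu^2=0$.

For complex $\mathbf x$, put $\vartheta^2=\ell^2(2\mathbf x\cdot\boldsymbol\Delta+\boldsymbol\Delta^2)$, $c=\cos\vartheta$ and $S=\sin\vartheta/\vartheta$. Define

$$Q=c+i\ell\,\boldsymbol\sigma\cdot[(c-S)\mathbf x-S\boldsymbol\Delta]+\ell^2S\,(\boldsymbol\sigma\cdot\mathbf x)(\boldsymbol\sigma\cdot\boldsymbol\Delta). \tag{16}$$

On the cone $(\boldsymbol\sigma\cdot\mathbf x)^2=0$, and direct multiplication gives $Q=e^{i\ell\boldsymbol\sigma\cdot\mathbf x}e^{-i\ell\boldsymbol\sigma\cdot(\mathbf x+\boldsymbol\Delta)}$. Wherever $\vartheta$ is bounded,

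$$\|Q-1\|=O(\ell|\mathbf x|^\nu+\ell^2|\mathbf x|^{\nu+1}+\ell^3|\mathbf x|^{\nu+2}).$$

Hence $C=Q/\sqrt{\det Q}$ meets the conditions of (ii), with $R$ of order $\ell^{-\xi}$ and $\xi=3/(\nu+2)<1$. This radius is much larger than $1/\ell$, which makes $C$ inexpensive.

Now set $\mathbf y=\ell\mathbf x$. For $|y_\mu|\le1/10$, the corrected block has a holomorphic logarithm:

$$W=C\,e^{i\ell\boldsymbol\sigma\cdot(\mathbf x+\boldsymbol\Delta)}=e^{i\boldsymbol\sigma\cdot\mathbf z},\qquad \mathbf z=\mathbf y+O(\ell^{1-\nu}).$$

On the cone $\mathbf z=\mathbf y$. Since the polynomial $\mathbf y^2$ has no repeated factor, $\mathbf z=\mathbf y+\mathbf y^2\mathbf h$ with $\mathbf h$ holomorphic. When $|y_1|=1/10$ and the other components are at most $1/20$, we have $|\mathbf y^2|\ge1/200$. The maximum principle then gives $\mathbf h=O(\ell^{1-\nu})$ for $|y_\mu|\le1/20$.

On that polydisc define

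$$\Gamma=(1+2\mathbf y\cdot\mathbf h+\mathbf y^2\mathbf h^2)^{1/2},\qquad V=\Big[\frac{1+(\boldsymbol\sigma\cdot\mathbf y)(\boldsymbol\sigma\cdot\mathbf h)}{\Gamma}\Big]^{1/2}.$$

Both are holomorphic and equal to $1+O(\ell^{1-\nu})$. For real $\mathbf y$, we have $|\mathbf z|=\Gamma|\mathbf y|$ and $V^2=(\boldsymbol\sigma\cdot\hat{\mathbf y})(\boldsymbol\sigma\cdot\hat{\mathbf z})$. Thus $V$ rotates $\hat{\mathbf z}$ into $\hat{\mathbf y}$, and we obtain the exact identity

$$e^{iM\ell\boldsymbol\sigma\cdot\mathbf x}=e^{iM(1-\Gamma)\boldsymbol\sigma\cdot\mathbf y}\;V\,W^M\,V^{-1}. \tag{17}$$

For $M\le\ell$ and large $\ell$, the three outer factors meet the conditions of (ii) with $R=1/(20\ell)$. Produce them and each copy of $C$ by (ii), and write $K=n^{3d/2}$. Then $L=M\ell$, $\delta=O(Me^{-n})$, and

$$N\le\frac{dM\ell}{1-\eta/2}+O(MK\ell^{\xi}+K\ell),$$

provided $\ell\rho$ is small.

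Taking $M$ and $\ell^{1-\xi}$ to be large fixed multiples of $K$ gives $dL/N\ge1-\eta$ and

$$N=O(n^A),\qquad A=\frac{3d(2-\xi)}{2(1-\xi)}.$$

Since $A\to3d$ as $\nu\to\infty$, we can fix $\nu$ with $sA<1$. With $n=\lceil2\rho^{-s}\rceil$, we have $\ell\rho\le N\rho\to0$. The spin propagator of the cycle is then near the identity, where the logarithm is Lipschitz. The Hamiltonian error is $O(\hbar\delta/T)=O(vPe^{-n}/\rho)$, which proves Eq. (15).

The strength $v_0$ is the best possible with these stages. Some axis $\mu$ is used in at most $N/d$ of them. Comparing eigenphases on that axis at $|\mathbf x|=\min(\rho,1/L)$ gives $L\le N/d+2\delta\max(L,1/\rho)$. Any family of cycles with $\delta/\min(1,L\rho)\to0$ therefore has $v\le[1+o(1)]v_0$.

***Corrections to the 2D single particle spectrum:*** The cycles above are long lists of pulses. A much simpler one restores the degeneracy of the Rashba ring at the full strength $v_0$. In stage $j=0,\dots,N-1$, let both the gradient and the spin axis point along $\mathbf n_j=(\cos\frac{\pi j}N,\sin\frac{\pi j}N)$. Up to a spin rotation, $N=2$ is the sequence of Ref. [1]. This is a time-domain analogue of the optical ring scheme [20], and three-direction quantum walks appear in Ref. [21].

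Since $\sum_j\mathbf n_j\mathbf n_j^{\sf T}=N/2$, the time-averaged coupling is $v_0$ for every $N\ge2$. Write $\mathbf x=\gamma(\cos\theta,\sin\theta)$ and $w(\theta)=\frac12{\rm tr}\,U$. The spin-$1/2$ bands are $\mathbf p^2/2m\mp(\hbar/N\tau)\arccos w$.

Advancing $\theta$ by $\pi/N$ permutes the stages cyclically, up to a spin rotation. Hence $w=\sum_lw_le^{2iNl\theta}$. For $y>0$, the Cauchy–Schwarz inequality gives

$$|w(\theta\pm iy)|\le\exp\Big[\gamma\sinh y\sum_j\big|\sin(\theta-\pi j/N)\big|\Big]\le e^{N\gamma e^y/2\sqrt2}.$$

Shifting the Fourier contour to $e^y=4\sqrt2/\gamma$ yields $|w_l|\le(\gamma/2)^{2N|l|}$ for $l\ne0$. Thus, for every $\gamma<2$,

$$|w(\theta)-w_0|\le\frac{2(\gamma/2)^{2N}}{1-(\gamma/2)^{2N}}. \tag{18}$$

Since $\arccos$ is Hölder continuous, the corrugation of the ring vanishes exponentially in $N$ at fixed $\tau$ and fixed gradient. Isotropic corrections to the radial dispersion remain.

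For $N=3$, multiplying the three matrices gives $w=\frac38\sum_j\cos(2\mathbf n_j\cdot\mathbf x)-\frac18$. The leading relative modulation of the band splitting is $\gamma^4\cos6\theta/720$, compared with $\gamma^2\cos4\theta/48$ for $N=2$.

***Interactions:*** The symmetry of this last sequence survives an axially symmetric trap and $SU(2)$-invariant contact interactions. In the gauge used for Eq. (2),

$$H(t+\tau)=e^{-i\pi J_z/N\hbar}H(t)\,e^{i\pi J_z/N\hbar},$$

where $J_z$ is the total angular momentum. The van Vleck effective Hamiltonian does not depend on the origin of time [22], so each of its orders commutes with this rotation. It can change $J_z/\hbar$ only by multiples of $2N$. The term of order $\tau^{j-1}$ contains $j$ Fourier components of $H$, each changing $J_z/\hbar$ by at most two. Therefore $J_z$ is conserved through order $\tau^{N-2}$.

Results I and II, in contrast, concern free atoms. The following example shows that the interaction itself cannot be reproduced beyond second order in $\tau$.

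Take two spin-$1/2$ fermions in an area $\mathcal A$, with parallel momenta $\mathbf x\ne\mathbf x'$ and spins along $\hat{\mathbf x}$. To first order in the contact strength $g_0$, their interaction energy is $g_0|\mathbf s-\mathbf s'|^2/4\mathcal A$, where $\mathbf s$ and $\mathbf s'$ are the Bloch vectors. It vanishes under $H_{\rm SO}$.

During a stage bounded by two delta pulses, the relative azimuth $\phi$ of the spins about $\mathbf e$ sweeps uniformly through $2|x_\mu-x'_\mu|$. To leading order, the mean of $\sin^2\phi$ is then at least $(x_\mu-x_\mu')^2/3$. Also, $|\mathbf s-\mathbf s'|^2\ge|\mathbf s\times\mathbf e|^2\sin^2\phi$. A sequence that follows the target keeps $\mathbf s=\hat{\mathbf x}+o(1)$, and the angular average of $\hat x_\mu^2|\hat{\mathbf x}\times\mathbf e|^2$ is at least $1/8$. The mean interaction energy is thus at least $[1-o(1)]\,g_0|\mathbf x-\mathbf x'|^2/96\mathcal A$, which is of order $\tau^2$.

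***Experimental implementation:*** A fixed bias field along $\mathbf e_z$ suffices for all these sequences, including the 3D ones. A slow gradient of $B_z$ can point in any direction, and the bias suppresses the transverse fields required by Maxwell's equations. Brief uniform rf pulses between stages select the spin axis, a combination discussed in Ref. [3]. Any QZ shift from the bias must be compensated.

The chip parameters of Ref. [1] give $k_{\rm eff}\approx1\,\mu{\rm m}^{-1}$ at $\tau=50\,\mu$s. The same gradient gives $k_{\rm eff}\approx4\,\mu{\rm m}^{-1}$ at $\tau=200\,\mu$s. For the mass of $^{87}$Rb, the ring $|\mathbf p|=mv_0$ then lies at $\gamma\approx0.29$. Using three directions in place of two lowers the leading modulation from about $2\times10^{-3}$ to $1\times10^{-5}$.

Results I and II are asymptotic and assume ideal pulses. Their constants are large and unoptimized, and we do not claim an advantage for those cycles at present laboratory parameters.

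***Summary:*** We showed that magnetically generated Rashba and Weyl SOC does not require short pulses. For free atoms of any spin, a subpolynomial number of long pulses gives the desired propagator, with a gradient whose scaling is optimal. Short pulses give a stretched-exponentially accurate Floquet Hamiltonian at nearly the maximal coupling. Rotating the gradient axis flattens the Rashba ring exponentially and conserves angular momentum to any chosen order in an interacting gas.
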